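\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\wh}{\widehat}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\U}{{\rm U}}
\newcommand{\Sr}{{\rm S}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\ot}{\otimes}
\newcommand{\di}{\partial}
\newcommand{\De}{\Delta}
\newcommand{\Vc}{V(\g)_{\rm cri}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthma}{Theorem A}

\begin{document}

\title{\Large\bf A computer-free proof of the trace formulas\\
for Segal--Sugawara vectors in type $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Molev, Ragoucy and Rozhkovskaya expressed generators of the Feigin--Frenkel
center in type $G_2$ as linear combinations of traces. They verified the
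invariance of the generator of degree six by computer. We prove their theorem,
with the same coefficients, by a short matrix calculation based on two classical
identities for the $7$-dimensional representation. The argument uses neither
structure constants nor the Feigin--Frenkel theorem.
\end{abstract}

\section{Introduction}

Let $\g$ be a complex simple Lie algebra and let
$\wh\g=\g[t,t^{-1}]\oplus\CC K$ be its affine Kac--Moody algebra. The vacuum
module $\Vc$ at the critical level can be identified with
$\U\big(t^{-1}\g[t^{-1}]\big)$ as a vector space. Its $\g[t]$-invariants are
called {\em Segal--Sugawara vectors}. They form a commutative subalgebra
\[
\z(\wh\g)=\{S\in\Vc\ |\ \g[t]\,S=0\},
\]
the {\em Feigin--Frenkel center}; see \cite[Sec.~3.3]{f}. Feigin and Frenkel
\cite{ff} proved that it is freely generated by the derivatives of
${\rm rank}\,\g$ vectors. Such vectors are said to form a {\em complete set}.
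Complete sets were constructed in \cite{cm,ct} for type $A$ and in \cite{m} for
the other classical types.

In type $G_2$ the two generators have degrees $2$ and $6$. Molev, Ragoucy and
Rozhkovskaya \cite[Theorem~A]{mrr} gave explicit formulas for them. To check the
invariance of the vector of degree $6$, they expanded it in a basis of $\g$ and
ordered the resulting monomials by computer. Later Yakimova \cite{y} found a
vector of degree $6$ by hand, in a different form involving the symmetrization
map. Her construction relies on a general study of commutators of symmetrized
elements, on the known vectors in type $A$, and on Rybnikov's description
\cite{r} of $\z(\wh\g)$ as a centralizer. It is completed by a calculation in an
explicit basis of $\g$.

The purpose of this note is to prove Theorem~A of \cite{mrr} directly. We need
only two identities special to $G_2$: the completeness relation for the
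$7$-dimensional representation, and the formula $4\tr x^4=(\tr x^2)^2$. After a
transposition, the action of $\g[t]$ on the leading term $\tr G[-1]^6$ is
expressed by a sum of matrix commutators in which the fifth power of $G[-1]$ does
not occur. This sum is a combination of four fixed matrices, and the lower terms
of the vector produce the opposite combination. The passage from invariance to
completeness is standard and uses only the description of the invariants in the
associated graded algebra.

Both identities are well known; see \cite{ma,o}. The first is equivalent to the
formula for the operator $\Omega$ in \cite[Sec.~2.3]{mrr}. Our starting point,
Lemma~\ref{lem:act}, is a variant of \cite[Lemmas~3.2 and~3.3]{mrr}, and
transposition is used there to treat the vector of degree $3$. These facts are
proved again below. What is new is the calculation in degree $6$. We do not
consider the Harish-Chandra images found in \cite[Theorem~B]{mrr}.

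\section{Lie algebra of type $G_2$ and matrix identities}

\subsection{The $7$-dimensional representation}

From now on $\g$ is of type $G_2$. We regard it as a subalgebra of
$\mathfrak{o}_7\subset\End\CC^7$, and write $M^\top$ for the transpose with
respect to the invariant symmetric form on $\CC^7$. Thus $x^\top=-x$ for
$x\in\g$. Fix a basis $e_1,\dots,e_{14}$ of $\g$ orthonormal with respect to
\[
\langle x,y\rangle=\tfrac16\tr xy .
\]

We recall some standard facts; see \cite[Lect.~22]{fh}. The $\g$-module
$\End\CC^7$ has four irreducible components: the scalars, the traceless
symmetric matrices, $\g$, and the orthogonal complement of $\g$ in
$\mathfrak{o}_7$. Their dimensions are $1,27,14,7$. The Casimir element acts on
$\CC^7$ as $\sum_a e_a^2=6\cdot14/7=12$. Since its eigenvalues are proportional
to $(\lambda,\lambda+2\rho)$, it acts on the four components as $0,28,24,12$,
respectively.

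An element $x$ of a Cartan subalgebra has eigenvalues
$0,\pm a_1,\pm a_2,\pm a_3$ with $a_1+a_2+a_3=0$. Therefore
\begin{equation}\label{quartic}
\tr x^4=\tfrac14(\tr x^2)^2=9\,\langle x,x\rangle^2,\qquad
\tr x^6=\tfrac1{16}(\tr x^2)^3+6\,(a_1a_2a_3)^2 .
\end{equation}
The first relation extends to all $x\in\g$ by invariance. The Weyl group
invariants are freely generated by $\sum a_i^2$ and $(a_1a_2a_3)^2$. So the
second relation and the Chevalley theorem show that $\tr x^2$ and $\tr x^6$
freely generate the invariant polynomials on $\g$.

Define linear maps on $\End\CC^7$ by
\[
\phi(M)=\sum_a e_aMe_a\qquad\text{and}\qquad \p(M)=\sum_a \tr(e_aM)\,e_a .
\]
Then $\tr xM=\langle x,\p(M)\rangle$ and $\p(x)=6x$ for $x\in\g$, and
$\p(M^\top)=-\p(M)$.

\begin{lem}\label{lem:seven}
Let $x,y,z\in\g$ and $M,N\in\End\CC^7$ with $N^\top=-N$. Then
\begin{gather}
\phi(M)=2\tr M+2M-4M^\top-\p(M),\label{fierz}\\
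\p(xN)=-\p(Nx)=\tfrac12\,[x,\p(N)],\label{skew}\\
\p(xyz)=3\big(\langle x,y\rangle z+\langle x,z\rangle y+\langle y,z\rangle x\big)
+[[x,y],z]+[x,[y,z]].\label{cubic}
\end{gather}
\end{lem}

\begin{proof}
Since $\sum_a[e_a,[e_a,M]]=24M-2\phi(M)$, the map $\phi$ acts on the four
components as $12,-2,0,6$. So does the right hand side of \eqref{fierz}.

Transposition gives $\p(xN)=-\p(Nx)$ and $\tr yxN=-\tr xyN$. Hence
$2\tr yxN=\tr\,[y,x]N=\langle y,[x,\p(N)]\rangle$, which proves \eqref{skew}.
In particular, $\p(xy)=3[x,y]$.

Differentiating the first relation in \eqref{quartic} gives \eqref{cubic} for
$x=y=z$. When $x$ and $y$ are interchanged, both sides decrease by
$3[[x,y],z]$; for the right hand side this is the Jacobi identity. Similarly,
both decrease by $3[x,[y,z]]$ when $y$ and $z$ are interchanged. So the
difference of the two sides is a symmetric trilinear map vanishing on the
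diagonal, and hence is zero.
\end{proof}

Note that $\phi(1)=12$ and $\phi(x)=0$. The map $\phi$ commutes with
transposition and satisfies $\tr M\phi(N)=\tr\phi(M)N$ for all $M$ and $N$. In
particular, $\p\circ\phi=0$ and $\tr\phi(M)=12\tr M$.

\subsection{Matrices over the enveloping algebra}

Set $\U=\U\big(t^{-1}\g[t^{-1}]\big)$ and $x[r]=x\,t^r$. By a {\em matrix} we
will mean an element of the algebra $\End\CC^7\ot\U$, and square brackets will
denote commutators in this algebra. Elements of $\U$ are regarded as scalar
matrices. The maps $\top$, $\tr$, $\phi$ and $\p$ act on the first tensor factor.

A {\em $\g$-matrix} is an element $L=\sum_a e_a\ot L_{(a)}$ of $\g\ot\U$. For
$\g$-matrices set
\[
L\cdot M=\sum_a L_{(a)}M_{(a)},\qquad
L\times M=\sum_{a,b}\,[e_a,e_b]\ot L_{(a)}M_{(b)},\qquad
L\wedge M=\tfrac12(L\times M-M\times L).
\]
Invariance of the form gives $(L\times M)\cdot N=L\cdot(M\times N)$. Also,
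$\tr LN=L\cdot\p(N)$ for an arbitrary matrix $N$. By \eqref{skew}, for any matrix
$N$ with $N^\top=-N$ we have
\begin{equation}\label{pskew}
\p(LN)=\tfrac12\,L\times\p(N)\qquad\text{and}\qquad \p[L,N]=L\wedge\p(N).
\end{equation}
In particular, $\p(LM)=3\,L\times M$ and $\p[L,M]=6\,L\wedge M$. For $c\in\U$,
moving $c$ to the right gives
\begin{equation}\label{wedgec}
L\wedge(Mc)=(L\wedge M)\,c+\tfrac12\,M\times[L,c].
\end{equation}

For $n\geqslant1$ introduce the $\g$-matrices
\[
G_n=\sum_a e_a\ot e_a[-n].
\]
These are the matrices denoted by $G[-n]$ in \cite{mrr}. Since
$\sum_a e_a\ot[y,e_a]=\sum_a[e_a,y]\ot e_a$, the defining relations of $\U$ read
\begin{equation}\label{comm}
\big[y[-r],G_n\big]=[G_{n+r},y]=G_{n+r}\times y,\qquad y\in\g .
\end{equation}

\begin{lem}\label{lem:order}
For $m,n,r\geqslant1$ we have $G_m\cdot G_n=G_n\cdot G_m$ and
\begin{align}
(G_mG_n)^\top&=G_nG_m+12\,G_{m+n},\label{ttwo}\\
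G_m\times G_n&=[G_m,G_n]-12\,G_{m+n},\label{cross}\\
[G_r,G_m\cdot G_n]&=[G_m,G_{n+r}]+[G_n,G_{m+r}],\label{dot}\\
(G_m^2G_n)^\top&=-G_nG_m^2-12\,G_nG_{2m}-12\,G_{m+n}G_m-144\,G_{2m+n}
+\phi(G_mG_{m+n}),\label{tthree}\\
\p[G_m^2,G_n]&=36\,[G_n,G_{2m}]+36\,[G_{m+n},G_m].\label{rev}
\end{align}
In particular, $[G_m,G_n]=G_m\wedge G_n$ is a $\g$-matrix.
\end{lem}

\begin{proof}
The first claim holds because $e_a[-m]$ commutes with $e_a[-n]$. For any matrix
$M$,
\[
(MG_n)^\top=-G_nM^\top+\sum_a e_a\big[e_a[-n],M^\top\big].
\]
Take $M=G_m$ and then $M=G_m^2$. Using \eqref{comm}, $\phi(G_k)=0$ and
$\sum_a e_a[G_k,e_a]=-12\,G_k$, we get \eqref{ttwo} and \eqref{tthree}.
Relation \eqref{cross} follows from \eqref{ttwo}, since
$G_m\times G_n=G_mG_n-(G_mG_n)^\top$. By \eqref{comm},
\[
\big[y[-r],G_m\cdot G_n\big]=y\cdot(G_m\times G_{n+r}-G_{m+r}\times G_n),
\]
which gives \eqref{dot}. To get \eqref{rev}, apply $\p$ to \eqref{tthree} and use
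\eqref{cross}.
\end{proof}

We will write $A,B,C,E,F$ for $G_1,\dots,G_5$, and set
\begin{gather*}
q=A\cdot A,\qquad h=A\cdot B,\qquad X=[A,B],\qquad Y=[A,C],\qquad Z=A\wedge X,
\qquad \De=A\wedge Y-B\wedge X .
\end{gather*}
The final expressions will involve only the four $\g$-matrices
\[
J=\tfrac12(Xq+qX),\qquad W=A\wedge Z,\qquad P=[A,E]+[B,C],\qquad Q=[A,E]-[B,C].
\]
The following particular cases of \eqref{dot} and \eqref{rev} will be used
without further reference, as will \eqref{cross}:
\begin{gather*}
[A,q]=2X,\qquad [B,q]=2Y,\qquad [C,q]=P+Q,\qquad [A,h]=Y,\qquad [B,h]=P,\\
[A,A\cdot C]=Q,\qquad [A,B\cdot B]=P-Q,\\
\p[A^2,B]=-36\,Y,\qquad \p[A^2,C]=-36\,P,\qquad \p[A,B^2]=-36\,Q.
\end{gather*}
The commutators in the last line are $AX+XA$, $AY+YA$ and $BX+XB$. Hence
\begin{equation}\label{six}
\begin{aligned}
A\times X&=Z-6Y,& A\times Y&=A\wedge Y-6P,& B\times X&=B\wedge X-6Q,\\
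X\times A&=-Z-6Y,\quad& Y\times A&=-A\wedge Y-6P,\quad& X\times B&=-B\wedge X-6Q.
\end{aligned}
\end{equation}
Finally, applying $\p$ to $[X,q]=2[X,B]+2[A,Y]$ gives $[X,q]=2\De$, so that
\begin{equation}\label{Xq}
Xq=J+\De .
\end{equation}

\subsection{Powers of the matrix $A$}

Put $\p_k=\p(A^k)$, so that $\p_1=6A$ and $\p_2=-36B$. Let $H$ be the symmetric
part of $A^3$. By \eqref{fierz}, \eqref{ttwo} and \eqref{cross} we have
$\phi(AB)=12h-AB-BA-12C$. So \eqref{tthree} gives
\begin{equation}\label{H}
H=\tfrac12\big(A^3+(A^3)^\top\big)=6h-\tfrac{13}{2}(AB+BA)-78\,C .
\end{equation}

\begin{lem}\label{lem:powers}
We have
\begin{align}
\p_3&=9Aq-9X+252\,C=\tfrac92(Aq+qA)+252\,C,\label{pthree}\\
\p(BA^2)&=3Bq+6Ah+A\times X+18\,Y+252\,E,\label{pbaa}\\
\p_4&=-93Bq-42Ah+2A\times X+126\,Y-1980\,E,\label{pfour}\\
\p(A^2X+XA^2)&=6J+2W+252\,Q .\label{paax}
\end{align}
\end{lem}

\begin{proof}
Let $L$ be a $\g$-matrix. By \eqref{comm},
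\[
\sum_a e_a[-1]\,A\,L_{(a)}=A(A\cdot L)+B\times L,\qquad
\sum_a L_{(a)}\,A\,e_a[-1]=(L\cdot A)A+L\times B .
\]
Since $A\times A=-12B$, relation \eqref{cubic} now yields
\begin{align*}
\p(A^2L)&=3qL+6A(A\cdot L)-9\,B\times L+A\times(A\times L),\\
\p(LA^2)&=3Lq+6(L\cdot A)A-9\,L\times B+(L\times A)\times A .
\end{align*}
The first formula with $L=A$ is \eqref{pthree}. With $L=B$ it gives
\[
\p(A^2B)=3Bq+6Ah+A\times X-18\,Y+252\,E,
\]
and \eqref{pbaa} follows by adding $\p[B,A^2]=36\,Y$.

By \eqref{pskew} we have $\p_4=\frac12A\times\p_3+\p(AH)$, where
$AH=6Ah-13A^2B+\frac{13}2AX-78AC$. The two summands are
\begin{align*}
\tfrac12A\times\p_3&=-54Bq-\tfrac92A\times X+126\,Y-1512\,E,\\
\p(AH)&=-39Bq-42Ah+\tfrac{13}2A\times X-468\,E,
\end{align*}
which proves \eqref{pfour}.

Finally, take $L=X$. Writing $X=A\times B+12C=-B\times A-12C$, we find
\begin{equation}\label{AX}
A\cdot X=-X\cdot A=12\,(A\cdot C-B\cdot B).
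\end{equation}
Add the two formulas and use \eqref{six}:
\[
\p(A^2X+XA^2)=6J+72\,[A,A\cdot C-B\cdot B]+108\,Q+(2W+72P).
\]
The commutator equals $2Q-P$, and \eqref{paax} follows.
\end{proof}

Since $\tr A^{k+1}=A\cdot\p_k$, we also get
\begin{equation}\label{traces}
\tr A^2=6q,\qquad \tr A^3=-36h,\qquad \tr A^4=9q^2+108\,B\cdot B+144\,A\cdot C .
\end{equation}

\section{Invariants of the vacuum module}

\subsection{Action of $\g[t]$ on matrices}

The bracket in $\wh\g$ is
\[
\big[x[r],y[s]\big]=[x,y][r+s]+r\,\delta_{r,-s}\langle x,y\rangle K ,
\]
with $K$ central. The Killing form is $24\langle\ ,\,\rangle$, so the critical
level is $K=-12$. The module $\Vc$ is the quotient of $\U(\wh\g)$ by the left
ideal generated by $\g[t]$ and $K+12$. We identify it with $\U$ and let $\wh\g$
act on matrices entrywise.

Call a matrix $M$ {\em invariant} if $x[0]M=[M,x]$ for all $x\in\g$. The
invariant matrices form an algebra which contains the $G_n$ and is stable under
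$\p$. Their traces are annihilated by all $x[0]$.

\begin{lem}\label{lem:act}
Let $x\in\g$ and $n\geqslant2$. If $M$ is an invariant matrix, then
\begin{align}
x[1](G_nM)&=G_n\,(x[1]M)+[G_{n-1},x]\,M,\label{actG}\\
x[1](AM)&=A\,(x[1]M)+\phi(xM)-x\,\phi(M).\label{actA}
\end{align}
If $L$ is an invariant $\g$-matrix, then
\begin{equation}\label{actL}
x[1](G_n\cdot L)=G_n\cdot(x[1]L)-x\cdot(G_{n-1}\times L),\qquad
x[1](A\times L)=A\times(x[1]L).
\end{equation}
\end{lem}

\begin{proof}
As in \eqref{comm}, we have $\big[x[1],G_n\big]=[G_{n-1},x]$, which gives
\eqref{actG}. The commutator of $x[1]$ with $A$ is
$\sum_a[e_a,x]\ot e_a[0]+Kx$. It takes $M$ to
\[
\sum_a\,[e_a,x][M,e_a]-12\,xM=\sum_a\,[e_a,x]Me_a=\phi(xM)-x\,\phi(M),
\]
because $\sum_a[e_a,x]e_a=-12x$. This proves \eqref{actA}. For \eqref{actL}, take
$M=L$, and apply the trace to \eqref{actG} and $\p$ to \eqref{actA}.
\end{proof}

In particular, $x[1]A=-12x$ and $x[1]G_n=G_{n-1}\times x$ for $n\geqslant 2$.
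For $S\in\U$ define the $\g$-matrix $\di S$ by
\[
x[1]S=x\cdot\di S,\qquad x\in\g .
\]
The elements $x[0]$ and $x[1]$ generate $\g[t]$. So the trace $S$ of an invariant
matrix belongs to $\z(\wh\g)$ if and only if $\di S=0$.

By \eqref{actA}, $x[1]\tr A^2=\tr\big(\phi(xA)-12Ax\big)=0$. By \eqref{actL},
\begin{equation}\label{dquad}
\di(G_m\cdot G_n)=[G_m,G_{n-1}]+[G_n,G_{m-1}],\qquad m\geqslant2,\quad n\geqslant1,
\end{equation}
where we set $G_0=0$. Thus $q$ and $h$ belong to $\z(\wh\g)$. Right
multiplication by any $c\in\z(\wh\g)$ is a $\wh\g$-endomorphism of $\Vc$, and so
\begin{equation}\label{right}
\di(Sc)=(\di S)\,c .
\end{equation}

\subsection{Segal--Sugawara vectors}

The derivation $D=-d/dt$ of $\wh\g$ preserves $\g[t]$. Hence it acts on $\Vc=\U$,
by $D\,x[r]=-r\,x[r-1]$, and preserves $\z(\wh\g)$. In the notation
$G[-n]=G_n$, the elements introduced in \cite{mrr} are $S_2=\tr G[-1]^2$ and
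\begin{align*}
S_6=\tr G[-1]^6&+5\tr G[-2]\,G[-1]^4+14\tr G[-3]\,G[-1]^3+456\tr G[-3]^2\\
&-639\tr G[-2]^3+31\tr G[-2]^2\,G[-1]^2-312\tr G[-3]\,G[-2]\,G[-1].
\end{align*}

\begin{mthma}
Both $S_2$ and $S_6$ are Segal--Sugawara vectors, and they form a complete set.
That is, the elements $D^kS_2$ and $D^kS_6$ with $k\geqslant0$ are algebraically
independent and generate $\z(\wh\g)$.
\end{mthma}

\begin{proof}
We have already seen that $S_2=6q$ belongs to $\z(\wh\g)$. The next two lemmas
show that $\di S_6=0$.

\begin{lem}\label{lem:top}
We have $\ \di\tr A^6=-870\,J+82\,W-2844\,P-1080\,Q$.
\end{lem}

\begin{proof}
Repeated use of \eqref{actA} gives
\[
x[1]\tr A^6=\sum_{i+j=5}\tr\big(\phi(A^i)\,x\,A^j-A^i\,x\,\phi(A^j)\big).
\]
For any matrices $M$ and $N$ we have $\tr MxN=-\tr xM^\top N^\top$; here the order
of the factors from $\U$ is the same on both sides. So, setting $T_k=(A^k)^\top$,
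we obtain
\[
\di\tr A^6=\sum_{i+j=5}\p\big[T_j,\phi(T_i)\big].
\]
The terms with $i=0$ or $j=0$ vanish. By \eqref{fierz},
$\phi(T_i)=2\tr A^i+2T_i-4A^i+\p_i$. The commutators $[T_j,T_i]$ cancel in pairs,
which leaves
\[
\di\tr A^6=\sum_{i=1}^4 2\,[\tr A^i,\p_{5-i}]+\sum_{i=1}^4\p[T_{5-i},\,\p_i-4A^i].
\]
We have $T_1=-A$, $T_2=A^2+12B$ and $T_3=2H-A^3$, while $T_4$ equals $A^4$ minus
twice its skew-symmetric part. By \eqref{pskew}, the terms of the second sum are
\begin{align*}
i=1:&\quad 4\,A\wedge\p_4,&
i=2:&\quad 8\,\p[A^2,H]+72\,\p[B,H]-36\,\p[B,A^3],\\
i=4:&\quad {-6}\,A\wedge\p_4,&
i=3:&\quad \p[A^2,\p_3]+72\,B\wedge\p_3-48\,\p[B,A^3].
\end{align*}
Also by \eqref{pskew},
\begin{equation}\label{BAAA}
\p[B,A^3]=\p[B,H]+B\wedge\p_3 .
\end{equation}
Therefore $\di\tr A^6$ is the sum of the six terms in the left column of the
following table. Each row lists the coefficients of $J,W,P,Q$ in that term, as we
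verify below.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|rrrr}
 & J & W & P & Q\\ \hline
12\,[q,\p_3] & -216 & 0 & -3024 & -3024\\
2592\,[h,B] & 0 & 0 & -2592 & 0\\
12\,[\tr A^4,A] & -432 & 0 & -1296 & -432\\
-2\,A\wedge\p_4 & 186 & -4 & 1728 & 864\\
12\,\p[A^3,B] & 108 & 0 & 1512 & 1512\\
\p[A^2,8H+\p_3] & -516 & 86 & 828 & 0\\ \hline
\text{sum} & -870 & 82 & -2844 & -1080
\end{array}
\]

The first three rows hold because, by \eqref{pthree} and \eqref{traces},
\[
[\p_3,q]=18J+252P+252Q,\qquad [B,h]=P,\qquad [A,\tr A^4]=36J+108P+36Q .
\]

For the next two rows, relations \eqref{wedgec}, \eqref{six} and \eqref{Xq} give
\begin{align*}
A\wedge(Bq)&=J+A\wedge Y-6Q,& A\wedge(Ah)&=\tfrac12A\wedge Y-3P,\\
B\wedge(Aq)&=-J+B\wedge X-6P,& A\wedge(A\times X)&=W-6\,A\wedge Y .
\end{align*}
So \eqref{pfour} and \eqref{pthree} imply
\[
A\wedge\p_4=-93J+2W-864P-432Q,\qquad B\wedge\p_3=-9J+72P-126Q .
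\]
Since $[B,AB+BA]=[B^2,A]$, we find from \eqref{H} that
\[
\p[B,H]=36P-234Q-234(P-Q)=-198P .
\]
Hence $\p[A^3,B]=9J+126P+126Q$ by \eqref{BAAA}.

For the last row set $\Theta=A^2X+2AXA+XA^2$. As $[A,B]=X$ and $[A,q]=2X$, we have
$[A^2,AB+BA]=\Theta$ and $[A^2,Aq+qA]=2\Theta$. So by \eqref{H} and
\eqref{pthree},
\[
[A^2,8H+\p_3]=48\,[A^2,h]-43\,\Theta-372\,[A^2,C].
\]
Now $\p[A^2,h]=\p[A^2,C]=-36P$. Moreover, $\Theta=2[A^3,B]-(A^2X+XA^2)$, so that
$\p(\Theta)=12J-2W+252P$ by \eqref{paax}. This gives the last row.
\end{proof}

\begin{lem}\label{lem:low}
We have $\ \di\big(S_6-\tr A^6\big)=870\,J-82\,W+2844\,P+1080\,Q$.
\end{lem}

\begin{proof}
Write
\[
S_6-\tr A^6=B\cdot\p\big(5A^4+31BA^2-639B^2\big)+C\cdot\p\big(14A^3-312BA+456C\big).
\]
Substitute the formulas of Lemma~\ref{lem:powers}, together with $\p(B^2)=-36E$
and $\p(BA)=-3X-36C$. The result is the linear combination given by the first two
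columns of the following table. The other columns describe the image of each
element under $\di$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{r|l|rrrrr}
\text{coefficient} & \text{element} & J & W & \De & P & Q\\ \hline
-24 & h^2 & 0 & 0 & 0 & 0 & 0\\
-372 & (B\cdot B)\,q & -2 & 0 & -2 & 0 & 0\\
126 & (C\cdot A)\,q & 1 & 0 & 1 & 0 & 0\\
20916 & B\cdot E & 0 & 0 & 0 & 0 & -1\\
17496 & C\cdot C & 0 & 0 & 0 & -1 & 1\\
810 & C\cdot X & 0 & 0 & 1 & 6 & 18\\
1188 & B\cdot Y & 0 & 0 & -1 & 18 & -6\\
41 & B\cdot(A\times X) & 0 & -2 & -12 & -144 & -72\\ \hline
\multicolumn{2}{r|}{\text{weighted sum}} & 870 & -82 & 0 & 2844 & 1080
\end{array}
\]

The first five rows follow from \eqref{dquad}, \eqref{right} and \eqref{Xq}. For
the other three, write $X=A\times B+12C$ and $Y=A\times C+12E$. By \eqref{actL},
\[
x[1]X=A\times(A\times x)+12\,B\times x,\qquad
x[1]Y=A\times(B\times x)+12\,C\times x,
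\]
and therefore
\begin{align*}
\di(C\cdot X)&=-B\times X+(C\times A)\times A+12\,C\times B,\\
\di(B\cdot Y)&=-A\times Y+(B\times A)\times B+12\,B\times C,\\
\di\big(B\cdot(A\times X)\big)&=-A\times(A\times X)
+\big((B\times A)\times A\big)\times A+12\,(B\times A)\times B .
\end{align*}
Relations \eqref{cross} and \eqref{six} give
\begin{align*}
12\,C\times B&=-6P+6Q-144F,& (C\times A)\times A&=A\wedge Y+12P+6Q+144F,\\
12\,B\times C&=6P-6Q-144F,& (B\times A)\times B&=B\wedge X+6P+144F,
\end{align*}
which yields the sixth and seventh rows. They also give
$(B\times A)\times A=Z+18Y+144E$. So the first two terms in
$\di\big(B\cdot(A\times X)\big)$ add up to
\[
-A\times(Z-6Y)+(Z+18Y+144E)\times A=-2W-12\,A\wedge Y-216P-72Q-1728F .
\]
Adding $12\,(B\times A)\times B$ we get the last row.
\end{proof}

Thus $S_6\in\z(\wh\g)$. The rest is the standard argument of
\cite[Sec.~3.5.1]{f}. The action of $\g[t]$ preserves the canonical filtration of
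$\U$. It induces the natural action on the associated graded algebra
$\Sr\big(t^{-1}\g[t^{-1}]\big)\cong\Sr\big(\g[t,t^{-1}]/\g[t]\big)$. We use the
following result, which goes back to Ra\"is and Tauvel \cite{rt}; see
\cite[Theorem~3.4.2]{f}.
\begin{quote}
{\em Let $I_1,\dots,I_\ell$ be homogeneous free generators of $\Sr(\g)^{\g}$, and
let $I_j[-1]$ be the image of $I_j$ under $x\mapsto x[-1]$. Then the elements
$D^kI_j[-1]$ with $k\geqslant0$ and $1\leqslant j\leqslant\ell$ freely generate
the algebra of $\g[t]$-invariants in $\Sr\big(t^{-1}\g[t^{-1}]\big)$.}
\end{quote}
Identify $\g$ with $\g^*$ and take the generators $\tr x^2$ and $\tr x^6$ provided
by \eqref{quartic}. The elements $D^kI_j[-1]$ are then the symbols of $D^kS_2$ and
$D^kS_6$, so the latter are algebraically independent. The symbol of any nonzero
$S\in\z(\wh\g)$ is $\g[t]$-invariant. Hence we can lower the degree of $S$ by
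subtracting a polynomial in the $D^kS_2$ and $D^kS_6$. Induction on the degree
completes the proof.
\end{proof}

Lemma~\ref{lem:powers} also accounts for the vectors of intermediate degrees,
\[
S_3=\tr A^3,\qquad S_4=\tr A^4+\tr BA^2,\qquad S_5=\tr A^5+\tr BA^3 .
\]
The relations for $S_4$ and $S_5$ below were obtained in
\cite[Corollary~4.2]{mrr} from a computer calculation of the Harish-Chandra
images.

\begin{cor}
We have
\[
S_3=-3\,DS_2,\qquad 4S_4=S_2^2+24\,D^2S_2,\qquad 4S_5=-7\,S_2\,DS_2-48\,D^3S_2 .
\]
In particular, $S_3$, $S_4$ and $S_5$ are Segal--Sugawara vectors.
\end{cor}

\begin{proof}
The derivatives of $S_2=6q$ are
\[
DS_2=12h,\qquad D^2S_2=12\,(B\cdot B+2A\cdot C),\qquad
D^3S_2=72\,(A\cdot E+B\cdot C).
\]
The first two relations follow from \eqref{traces} and $\tr BA^2=-36\,B\cdot B$.
As in \eqref{AX}, we have $B\cdot X=A\cdot Y=12\,(A\cdot E-B\cdot C)$. Also,
$A\cdot(A\times X)=-12\,B\cdot X$. Hence
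\[
S_5=A\cdot\p_4+B\cdot\p_3=-126\,qh-864\,(A\cdot E+B\cdot C),
\]
which is the third relation.
\end{proof}

\end{document}
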